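\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{braket}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\fperp}{\perp_{\cF}}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}

\begin{document}
\title{Free States Reproduce Every Discrimination Gap: Orthogonal Witnesses and Data Hiding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
States that cost nothing to prepare can be hard to tell apart with measurements that cost nothing to perform. For general resource theories, the known criterion gives some gap between non-orthogonal free states. Large gaps between orthogonal free states have required constructions tailored to entanglement or magic. We show that they follow from one general principle. Suppose that the free states include orthonormal bases with no common block structure, and are not all real in one basis. Then any measurement can be carried out, to any accuracy, by appending a free ancilla and permuting subsystems at random, provided that the outcome is delivered as one of several exactly orthogonal free states. Consequently every discrimination gap is reproduced by a free ensemble on a larger system, every non-free measurement is witnessed by orthogonal free states, and orthogonal free pairs approach the optimal data hiding ratio. The hypothesis does not require the free set to have an interior. It is necessary for qubits and for free sets generated by orthonormal bases.
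\end{abstract}
\maketitle

\paragraph{Introduction}
In a quantum resource theory~\cite{ChitambarGour}, the ability to prepare states for free does not imply the ability to distinguish them for free. The first example was nonlocality without entanglement: some orthogonal product states cannot be identified by local operations and classical communication (LOCC)~\cite{Bennett}. Kwon found a counterpart for stabilizer states and stabilizer operations~\cite{Kwon}.

In both theories the effect can be made extreme. Quantum data hiding~\cite{TDL,DLT}, in which restricted measurements do little better than a coin toss, is possible with separable states~\cite{EW}. Ha and Kim~\cite{HaKim} and Mele and Lami~\cite{MeleLami} made these states exactly orthogonal. Liu, Helsen and Lami~\cite{LHL} recently obtained orthogonal mixtures of stabilizer states that hide a bit from stabilizer operations. Each of these results analyzes particular states against a particular class of measurements.

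Ao, Philip and Streltsov~\cite{APS} asked for a common explanation. Building on convex separation~\cite{OB,TR}, they proved that if the free states have an interior, then every non-free measurement beats all free ones on some free ensemble. They later expressed the best such advantage on a fixed system as a robustness measure~\cite{APS2}. Their witnessing states, however, are full-rank perturbations of a single interior point. They are not orthogonal, and their gap can be much smaller than the gap available to resourceful states. It has therefore remained open whether orthogonality and data hiding, the defining features of the examples above, also have a general explanation.

Here we give one. Under a condition met by all the theories listed in Ref.~\cite{APS}, a free channel can perform an arbitrary measurement if it may write the outcome into orthogonal free states (Theorem~\ref{thm:main}). It follows that any discrimination gap can be transferred to free states with arbitrarily small loss (Theorem~\ref{thm:transfer}). We then determine the largest gap for orthogonal free states exactly (Theorem~\ref{thm:value}). Finally, we show that our condition is sharp in two natural settings and cannot be replaced by the existence of an interior (Theorem~\ref{thm:sharp}).

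\paragraph{Preliminaries}
Fix a Hilbert space $\cH$ of finite dimension $d\ge2$, possibly multipartite, and a set $\cF$ of states on it. A \emph{system} is a tensor power $\cH^{\otimes n}$. We call a state of a system \emph{free} if it is a mixture of tensor products of elements of $\cF$. Such states are free in every convex theory that contains $\cF$ and is closed under tensor products. A \emph{free basis} is an orthonormal basis of $\cH$ whose projectors all belong to $\cF$.

A family $\MM$ of measurements (POVMs) is \emph{admissible} if it is nonempty, closed and convex for each system and each finite number of outcomes, and is preserved by three operations: classical postprocessing, permuting the copies of $\cH$, and fixing one input copy to a state in $\cF$. With the corresponding free states, this covers LOCC, separable, positive-partial-transpose (PPT) and stabilizer measurements. Taking topological closures where necessary changes no optimal success probability.

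For an ensemble $\cS=\{p_i,\rho_i\}_{i=1}^N$, put
\begin{equation}
P_{\MM}(\cS)=\max_{\{E_i\}\in\MM}\sum_i p_i\tr[E_i\rho_i],
\end{equation}
and let $P_{\All}(\cS)$ be the maximum over all POVMs. An ensemble is \emph{orthogonal} if its states have mutually orthogonal supports, so that $P_{\All}=1$.

A \emph{shuffle} is a channel that appends a free state and then applies a random permutation to the copies of $\cH$. A shuffle followed by a measurement in an admissible family is again a measurement in that family.

\paragraph{Writing a Measurement Outcome into Free States}
We make two assumptions, both about a single copy of $\cH$.
\begin{enumerate}
\item Irreducibility: only multiples of the identity are diagonal in every free basis.
\item Non-reality: there is no orthonormal basis in which all elements of $\cF$ are real matrices.
\end{enumerate}
Assumption~1 holds as soon as two free bases have only nonzero overlaps, and Assumption~2 holds whenever $\cF$ has an interior. Both are therefore satisfied by separable, PPT, unsteerable, local-hidden-variable and stabilizer states. They already hold for products of single-qubit Pauli eigenstates.

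An interior is not needed. For $d\ge3$, let $\cF$ consist of the computational basis $\{e_j\}$ and the Fourier basis $\{f_j\}$. Its convex hull has dimension at most $2d-2<d^2-1$. Assumption~2 holds because the product of the projectors onto $e_0,f_0,e_1,f_1$ has the non-real trace $e^{2\pi i/d}/d^2$.

\begin{theorem}[Free Implementation of Any Measurement]\label{thm:main}
Let $\cF$ satisfy Assumptions 1 and 2. For every POVM $\{M_i\}_{i=1}^N$ on any system and every $\epsilon>0$, there are a shuffle $\Lambda$ and mutually orthogonal free states $\sigma_1,\dots,\sigma_N$ such that, for all states $\rho$,
\begin{equation}\label{eq:main}
\Big\|\Lambda(\rho)-\sum_i\tr[M_i\rho]\,\sigma_i\Big\|_1\le\epsilon .
\end{equation}
\end{theorem}

The $\sigma_i$ are exactly free and exactly orthogonal, and no class of free measurements enters the statement. For instance, two parties with separable ancillas and shared randomness can approximately turn the four Bell states into four orthogonal separable states, without knowing which one they hold.

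The full proof is in the Supplementary Materials. It has two stages. The first builds an approximate Naimark dilation of $\{M_i\}$ whose subspaces are spanned by free product vectors. To see the mechanism, consider $\Psi=\ket{01}+\ket{10}$, which spans the intersection of $A=\mathrm{span}\{\ket{01},\ket{10}\}$ and $B=\mathrm{span}\{\ket{++},\ket{--}\}$. With $a=\ket{0}^{\otimes r}$ and $b=\ket{+}^{\otimes r}$, the subspaces
\begin{equation}
A\otimes b+B\otimes a^\perp,\qquad A^\perp\otimes a+B^\perp\otimes b^\perp
\end{equation}
are orthogonal and spanned by product vectors. The first contains $\Psi\otimes a$. The second contains $\Psi^\perp\otimes a$ up to an error $O(2^{-r/2})$. This pattern extends a two-qubit example from Refs.~\cite{Bennett,DLT}. It allows us to take intersections and sums of noncommuting subspaces, and eventually to reach every measurement.

The second stage places the dilated input at a random position among many free blocks whose outcome labels sum to zero modulo $N$. The sum of all labels then equals the label of the input, while everything else about the input is washed out. This combines the parity encoding of Ref.~\cite{DLT} with the convex split technique~\cite{ADJ}, which was used to erase resources in Refs.~\cite{AHJ,BM}. Here the erasure preserves the outcome of a prescribed measurement.

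\paragraph{Size of the Free-State Gap}
Since $\Lambda$ is free, distinguishing the $\sigma_i$ is at least as hard as performing $\{M_i\}$. To quantify this, let
\begin{equation}
\kappa(\mathcal M)=\min_{\{E_i\}\in\MM}\max_\rho\frac12\sum_i\big|\tr[(M_i-E_i)\rho]\big|
\end{equation}
be the distance of $\mathcal M=\{M_i\}$ from $\MM$. It is positive exactly when $\mathcal M\notin\MM$.

\begin{theorem}[Transfer of Gaps to Free States]\label{thm:transfer}
Let $\cF$ satisfy Assumptions 1 and 2, and let $\epsilon>0$.

(a) For every ensemble $\cS$ there is an ensemble $\cS'$ of free states, with the same priors, such that
\begin{equation}
P_{\All}(\cS')=P_{\All}(\cS),\quad P_{\MM}(\cS')\le P_{\MM}(\cS)+\epsilon
\end{equation}
for all admissible $\MM$ simultaneously. If $\cS$ is orthogonal, so is $\cS'$.

(b) For every admissible $\MM$ and every $N$-outcome POVM $\mathcal M$ there is an orthogonal ensemble $\cS'$ of at most $N$ free states with $P_{\MM}(\cS')\le1-\kappa(\mathcal M)+\epsilon$.
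\end{theorem}

Part (a) follows by applying Theorem~\ref{thm:main} to an optimal measurement for $\cS$. Part (b) follows by applying it to $\mathcal M$ and choosing the priors by the minimax theorem. The Supplementary Materials contain the details of this and all later proofs.

Compared with Theorem~1 of Ref.~\cite{APS}, part (b) supplies orthogonal states and a gap that does not depend on the size of $\cF$. The price is a larger system. This cannot be avoided: on a single qubit, orthogonal stabilizer states are always distinguished by a Pauli measurement.

We can now find the largest gap. Define the \emph{efficiency} $\eta(\MM)$ as the largest $\eta\in[0,1]$ such that
\begin{equation}\label{eq:lossy}
\{\eta M_1,\dots,\eta M_N,(1-\eta)\II\}\in\MM
\end{equation}
for all POVMs $\{M_i\}$ on all systems. Define the \emph{visibility} $\beta(\MM)$ as the largest $\beta\in[0,1]$ such that $\{(\II\pm\beta T)/2\}\in\MM$ for all Hermitian $T$ with $\|T\|\le1$ on all systems. By convex duality, $1/\beta(\MM)$ is the supremum over systems of the usual data hiding ratio~\cite{MWW,LPW}, whose definition allows arbitrary states and priors.

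\begin{theorem}[Largest Gap]\label{thm:value}
Let $\cF$ satisfy Assumptions 1 and 2, and let $\MM$ be admissible. Then
\begin{equation}
\inf_{\cS}P_{\MM}(\cS)=\eta(\MM),\quad
\inf_{\cS_2}P_{\MM}(\cS_2)=\frac{1+\beta(\MM)}2,
\end{equation}
where $\cS$ ranges over orthogonal free ensembles and $\cS_2$ over equiprobable pairs of orthogonal free states, on all systems.
\end{theorem}

The lower bounds are immediate. For the upper bounds, we relabel the outcomes of a given POVM with a random classical key before applying Theorem~\ref{thm:main}. A free measurement that partly distinguishes the resulting states then implements a lossy or noisy version of that POVM.

Thus \emph{a family of measurements admits data hiding if and only if it admits data hiding with orthogonal free states}. Two simple tests give a maximal gap.

\begin{corollary}\label{cor:max}
In the setting of Theorem~\ref{thm:value}, let $\epsilon>0$.

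(a) If some positive operator is not a multiple of an effect occurring in $\MM$, then some orthogonal free ensemble has $P_{\MM}\le\epsilon$.

(b) Suppose that a Hermitian $X$ on $\cH$ has unit trace and a negative eigenvalue, and that $\tr[EX^{\otimes n}]\ge0$ for all $n$ and all effects $E$ of $\MM$ on $\cH^{\otimes n}$. Then some equiprobable pair of orthogonal free states has $P_{\MM}\le\frac12+\epsilon$.
\end{corollary}

Part (a) applies to any restriction that postselection cannot remove. In part (b), the partial transpose of a Bell state recovers the existence of orthogonal separable states hidden from PPT measurements~\cite{HaKim,MeleLami}. In odd dimension, taking $X$ to be a phase-point operator~\cite{Veitch} shows that orthogonal mixtures of product stabilizer states hide a bit from all measurements with nonnegative Wigner functions, the class studied in Ref.~\cite{Zhu}.

\paragraph{Necessity of the Assumptions}
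In two natural settings our condition is an exact criterion.

\begin{theorem}\label{thm:sharp}
Suppose that $d=2$, or that every element of $\cF$ is a mixture of members of free bases. The following are equivalent.

(i) Assumptions 1 and 2 hold.

(ii) The conclusion of Theorem~\ref{thm:main} holds.

(iii) Every admissible family that omits some POVM fails to perfectly distinguish some orthogonal free ensemble.
\end{theorem}

If an assumption fails, a counterexample to (iii) is given by the real measurements, the measurements with a unitary symmetry, or the diagonal measurements. In particular, let $\cF$ be the convex hull of $\proj0$, $\proj1$ and the Bloch ball of radius $1/2$. This set has an interior, yet diagonal measurements perfectly distinguish all orthogonal free ensembles on any number of copies. The hypothesis of Ref.~\cite{APS} alone therefore does not imply an analogue of nonlocality without entanglement.

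\paragraph{Robustness Against a Growing Memory}
In the sequential game of Refs.~\cite{PS,APS}, a player receives an independent sample from an ensemble in each round, processes it together with a quantum memory by a free operation, and announces a guess. Assume, as in Ref.~\cite{APS}, that the theory's free states are convex and closed under tensor products, that free operations preserve them even conditionally on outcomes, and that $\MM$ consists of the measurements realized by free operations with free ancillas. That work shows that a memory of fixed dimension cannot raise the success rate on a free ensemble. A maximal gap gives protection even against a supply of resource that grows linearly in time.

\begin{corollary}\label{cor:memory}
In this game, suppose that Assumptions 1 and 2 hold and that $\MM$ is admissible with $\eta(\MM)=0$. For every integer $q\ge1$ and every $r\in(0,1]$ there is an orthogonal free ensemble with the following property. For all $n$, a player given $qn$ copies of $\cH$ in an arbitrary initial state makes at least $rn$ correct guesses in $n$ rounds with probability at most $2^{-n}$.
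\end{corollary}

\paragraph{Discussion}
Under Assumptions 1 and 2, resourceful states offer no advantage over free states for hiding classical information, apart from system size. Nonlocality without entanglement, its stabilizer analogue, and free-state data hiding all follow from the fact that a free channel can move the outcome of any measurement into orthogonal free states. The encoder need not be adapted to the adversary: mixtures of products of Pauli eigenstates suffice against every family that is admissible for them.

Two questions remain. First, we have not obtained an efficient bound on the number of ancillas. For LOCC and stabilizer operations, the explicit constructions~\cite{HaKim,MeleLami,LHL} give dimension bounds that our theorems do not reproduce. Second, Theorem~\ref{thm:sharp} does not cover all free sets in dimension $d\ge3$. There, orthogonal free states that do not belong to free bases might be able to replace Assumption~1.

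\clearpage
\onecolumngrid
\section{Supplementary Materials}

\subsection{Proof of Theorem~\ref{thm:main}}

A \emph{free vector} is a tensor product of members of free bases, up to a phase. A \emph{free subspace} is a subspace spanned by free vectors. The zero subspace and the whole system are free, and so are sums and tensor products of free subspaces. Every nonzero free subspace is the support of a free state. In expressions involving subspaces, a vector stands for the line it spans.

Let $V_1,\dots,V_N$ be subspaces of a system $\cK$. A \emph{$\delta$-lift} of them consists of a free vector $\Omega$ of another system $\cK'$ and free subspaces $\tilde V_i\subseteq\cK\otimes\cK'$ such that
\begin{equation}\label{eq:lift}
\operatorname{dist}(v\otimes\Omega,\tilde V_i)\le\delta\|v\|\qquad\text{for all }v\in V_i .
\end{equation}
We write $V\fperp W$ if, for every $\delta>0$, the pair $V,W$ has a $\delta$-lift with $\tilde V\perp\tilde W$. This relation is symmetric and passes to subspaces. Tensoring $\Omega$ and all the $\tilde V_i$ with a further free vector preserves both \eqref{eq:lift} and orthogonality. After reordering factors, two lifts may therefore be assumed to use the same $\Omega$.

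\medskip
\textit{Combining orthogonality relations---}
The first lemma shows that relations which can be realized separately can be realized together.

\begin{lemma}\label{lem:glue}
Let $G$ be a graph on $\{1,\dots,N\}$ such that $V_i\fperp V_j$ for every edge $\{i,j\}$. For every $\delta>0$ there is a $\delta$-lift of $V_1,\dots,V_N$ with $\tilde V_i\perp\tilde V_j$ for every edge.
\end{lemma}

\begin{proof}
By Assumption~1, there are two free bases that differ by more than order and phases. They have members $e$ and $f$ with $0<|\braket{e|f}|<1$. Choose the phase of $f$ to make this overlap positive, and put
\begin{equation*}
a=e^{\otimes r},\qquad b=f^{\otimes r},\qquad s=\braket{a|b}.
\end{equation*}
Take $r$ so large that $3s\le\delta$. The subspaces $a^\perp$ and $b^\perp$ are free, because they are spanned by the remaining members of the corresponding product bases.

We use induction on the number of edges. If there are none, take every $\tilde V_i$ to be the whole space. Otherwise, suppose that $\{1,2\}$ is an edge. By induction there is an $s^2$-lift $(\tilde V_i)$ that is orthogonal on all other edges. By hypothesis there is an $s^2$-lift $U_1\perp U_2$ of $V_1,V_2$. Let both use the same $\Omega$, and define the free subspaces
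\begin{align*}
\hat V_1&=\tilde V_1\otimes b\otimes b^\perp+U_1\otimes a^\perp\otimes b^\perp,\\
\hat V_2&=\tilde V_2\otimes b^\perp\otimes b+U_2\otimes b^\perp\otimes a^\perp,\\
\hat V_i&=\tilde V_i\otimes a\otimes a\qquad(i\ge3).
\end{align*}

We first check orthogonality. The first summand of $\hat V_1$ is orthogonal to $\hat V_2$ in the middle factor. The first summand of $\hat V_2$ is orthogonal to $\hat V_1$ in the last factor. The two second summands are orthogonal because $U_1\perp U_2$. Hence $\hat V_1\perp\hat V_2$. For an edge $\{1,i\}$ with $i\ge3$, the two summands of $\hat V_1$ are orthogonal to $\hat V_i$ because $\tilde V_1\perp\tilde V_i$ and $a^\perp\perp a$, respectively. Edges $\{2,i\}$ are treated in the same way, and edges among vertices $i\ge3$ are inherited.

Next we check \eqref{eq:lift} for the ancilla $\Omega\otimes a\otimes a$. This is clear for $i\ge3$. The vector $a'=a-sb$ lies in $b^\perp$, and satisfies $\|a'\|\le1$ and $\|a-a'\|=s$. The vector $a-b/s$ lies in $a^\perp$ and has norm $(s^{-2}-1)^{1/2}\le1/s$. For a unit vector $v\in V_1$, write
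\begin{equation*}
v\otimes\Omega\otimes a\otimes a'
=v\otimes\Omega\otimes(b/s)\otimes a'+v\otimes\Omega\otimes(a-b/s)\otimes a'.
\end{equation*}
Each term on the right is within $s^2\cdot s^{-1}=s$ of the corresponding summand of $\hat V_1$. So $v\otimes\Omega\otimes a\otimes a$ is within $3s\le\delta$ of $\hat V_1$. The argument for $V_2$ is symmetric.
\end{proof}

\textit{Liftable subspaces---}
Call a subspace $V$ \emph{liftable} if $V\fperp V^\perp$, and a vector liftable if its span is. This property is unaffected by permuting the copies of $\cH$.

\begin{lemma}\label{lem:closure}
The following statements hold.
\begin{enumerate}
\item[(a)] The span of any subset of a tensor product of free bases is liftable.
\item[(b)] Orthogonal complements, intersections, sums, tensor products and limits of liftable subspaces are liftable.
\item[(c)] The orthogonal projection of a liftable vector onto a liftable subspace is liftable.
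\item[(d)] If $x\in\cK_1\otimes\cK_2$ and $y\in\cK_2$ are liftable, then so is $(\II\otimes\bra y)x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The span and its complement are both free.

(b) The definition is symmetric under complementation. Let $V,W$ be liftable. Apply Lemma~\ref{lem:glue} to the three subspaces $V\cap W$, $V^\perp$, $W^\perp$, with the first joined to the other two, and add the lifts of the last two. Every $w\in(V\cap W)^\perp=V^\perp+W^\perp$ can be written as $w_1+w_2$ with $w_1\in V^\perp$, $w_2\in W^\perp$ and $\|w_1\|+\|w_2\|\le C\|w\|$, where $C\ge1$ depends only on $V$ and $W$. We obtain an orthogonal $C\delta$-lift of $V\cap W$ and its complement for every $\delta$. Thus intersections are liftable, and sums follow by complementation.

Condition \eqref{eq:lift} is a bound on an operator norm, so it survives tensoring both $V_i$ and $\tilde V_i$ with a whole system. Hence $V_1\otimes V_2=(V_1\otimes\cK_2)\cap(\cK_1\otimes V_2)$ is liftable if $V_1$ and $V_2$ are. Finally, if the projectors onto $V$ and $V'$ are within $\delta$ in operator norm, then a $\delta$-lift of $V',V'^\perp$ is a $2\delta$-lift of $V,V^\perp$. This handles limits.

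(c) The projection of $x$ onto $V$ spans $(\mathbb Cx+V^\perp)\cap V$.

(d) Assume $y\ne0$, put $x'=(\II\otimes\bra y)x$, and choose a free vector $\Omega_0\in\cK_2$ that is not orthogonal to $y$. Projecting $x$ onto $\cK_1\otimes y$ and then onto $\cK_1\otimes\Omega_0$ shows that $x'\otimes\Omega_0$ is liftable. Since $x'^\perp\otimes\Omega_0\subseteq(x'\otimes\Omega_0)^\perp$, absorbing $\Omega_0$ into the ancilla shows that $x'$ is liftable.
\end{proof}

The next lemma performs arithmetic with subspaces, in the spirit of von Staudt's constructions in projective geometry. Its addition step is the $W$-state addition of Ref.~\cite{CKMR}. A related density theorem for $\mathbb R^3$ appears in Ref.~\cite{HS}.

\begin{lemma}\label{lem:real}
There is a free basis $\{e_1,\dots,e_d\}$ such that, on every system, every subspace spanned by vectors with real coordinates in the associated product basis is liftable.
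\end{lemma}

\begin{proof}
Let $g,h$ be distinct members of a tensor product of free bases. Put $x_t=g+th$ and
\begin{equation*}
T(g,h)=\{t\in\mathbb C: x_t\text{ is liftable}\}.
\end{equation*}
We claim that $T=T(g,h)$ is an $\mathbb R$-linear subspace of $\mathbb C$. It is closed and contains $0$. Suppose that it contains some $t\ne0$. The complement of $x_t$ in $\mathrm{span}\{g,h\}$ is spanned by $x_{-1/\bar t}$. Hence $T\setminus\{0\}$ is invariant under $\iota(t)=-1/\bar t$.

For $u,v\in T$, project $x_{-1/\bar t}\otimes x_u\otimes x_v$ onto the span of $g\otimes g\otimes g$, $h\otimes h\otimes g$ and $h\otimes g\otimes h$. By Lemma~\ref{lem:closure}, the result
\begin{equation*}
g\otimes g\otimes g-\bar t^{\,-1}\big(u\,h\otimes h\otimes g+v\,h\otimes g\otimes h\big)
\end{equation*}
is liftable. Contracting its last two factors with $x_t\otimes x_t$ gives $x_{-(u+v)}$. Thus $-(u+v)\in T$, and $T$ is an additive group. For nonzero integers $p,q$ it then contains $\iota(p\,\iota(qt))=qt/p$. Being closed, it contains $\mathbb Rt$. This proves the claim.

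Now take any free basis $\{e_i\}$ of $\cH$, and join $i$ to $j$ if $T(e_i,e_j)\ne\{0\}$. If a member of any free basis has nonzero coordinates $i$ and $j$, projecting it onto $\mathrm{span}\{e_i,e_j\}$ shows that $i$ and $j$ are joined. Each such member is therefore supported on one connected component. The coordinate projector of a component is then diagonal in every free basis, so the graph is connected by Assumption~1.

Choose a spanning tree. For each of its edges, $T(e_i,e_j)$ contains a number of modulus one. Working outward from a root, we can thus rephase the $e_j$ so that $e_i-e_j$ is liftable on every tree edge. These differences span the complement of $w=\sum_ie_i$. Hence $w$ and all its tensor powers are liftable.

Let $g,h$ be distinct members of the rephased product basis of $\cH^{\otimes m}$. Projecting $w^{\otimes m}$ onto their span gives $1\in T(g,h)$, so $\mathbb R\subseteq T(g,h)$. If $x=\sum_hc_hh$ has real coordinates and $c_g\neq0$, then $x^\perp$ is spanned by the liftable vectors $h-(c_h/c_g)g$ with $h\ne g$. So $x$ is liftable, and taking sums completes the proof.
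\end{proof}

\textit{A dilation with free supports---}
From now on, complex conjugation refers to the basis of Lemma~\ref{lem:real}.

\begin{lemma}\label{lem:dilation}
For every POVM $\{M_i\}_{i=1}^N$ and every $\delta>0$, there are a free state $\gamma$ and projectors $\Pi_1,\dots,\Pi_N$ onto mutually orthogonal nonzero free subspaces such that, for all states $\rho$,
\begin{equation}\label{eq:dilation}
\sum_i\big|\tr[\Pi_i(\rho\otimes\gamma)]-\tr[M_i\rho]\big|\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
We first make the POVM real. By Assumption~2, some $\gamma_0\in\cF$ differs from its conjugate $\bar\gamma_0$. Let $J=\operatorname{sgn}(\gamma_0^{\otimes r}-\bar\gamma_0^{\otimes r})$, with $\operatorname{sgn}0=0$. Then $\bar J=-J$, and
\begin{equation*}
\tr[J\gamma_0^{\otimes r}]=\tfrac12\|\gamma_0^{\otimes r}-\bar\gamma_0^{\otimes r}\|_1\longrightarrow1\qquad(r\to\infty).
\end{equation*}
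The operators
\begin{equation*}
R_i=M_i\otimes\frac{\II+J}2+\bar M_i\otimes\frac{\II-J}2
\end{equation*}
are real and form a POVM. Fix $r$ so large that $\sum_i|\tr[R_i(\rho\otimes\gamma_0^{\otimes r})]-\tr[M_i\rho]|\le\delta/2$ for all $\rho$.

Next we make it projective. Let $g_1,\dots,g_N$ be distinct product basis vectors of a further system. The real isometry $x\otimes g_1\mapsto\sum_i\sqrt{R_i}\,x\otimes g_i$ extends to a real orthogonal matrix $O$. Put $P_i=O^{\mathsf T}(\II\otimes\proj{g_i})O$ for $i<N$, and $P_N=\II-\sum_{i<N}P_i$. These are nonzero, mutually orthogonal real projectors, and with the ancilla $g_1$ they reproduce $\{R_i\}$.

By Lemma~\ref{lem:real} their ranges are liftable, so any two of them satisfy $\fperp$. Apply Lemma~\ref{lem:glue} to the complete graph, with accuracy $\delta'<\min\{1,\delta/(2N^2)\}$. We obtain a free vector $\Omega$ and projectors $\Pi_i$ onto mutually orthogonal free subspaces such that the isometry $W=\II\otimes\ket\Omega$ satisfies $\|(\II-\Pi_i)WP_i\|\le\delta'$. In particular $\Pi_i\ne0$. For $j\neq i$ we have $\|\Pi_iWP_j\|=\|\Pi_i(\II-\Pi_j)WP_j\|\le\delta'$. Therefore
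\begin{equation*}
\|W^\dagger\Pi_iW-P_i\|\le\|\Pi_iW-WP_i\|
=\Big\|\sum_{j\ne i}\Pi_iWP_j-(\II-\Pi_i)WP_i\Big\|\le N\delta'.
\end{equation*}
The state $\gamma=\gamma_0^{\otimes r}\otimes\proj{g_1}\otimes\proj\Omega$ now satisfies \eqref{eq:dilation}.
\end{proof}

\textit{Erasing everything except the outcome---}
We use a second-moment form of the convex split lemma~\cite{ADJ}. We include a proof because we need it for non-Hermitian operators.

\begin{lemma}\label{lem:split}
Let $\tau$ be a state with least eigenvalue $\mu>0$, and let $Y$ be any operator on the same space. Then
\begin{equation*}
\Big\|\frac1k\sum_{j=1}^k\tau^{\otimes(j-1)}\otimes Y\otimes\tau^{\otimes(k-j)}-\tr[Y]\,\tau^{\otimes k}\Big\|_1\le\frac{\|Y\|_2}{\sqrt{k\mu}} .
\end{equation*}
\end{lemma}

\begin{proof}
Put $Z=Y\tau^{-1}-\tr[Y]\II$, so that $\tr[Z\tau]=0$. Let $Q=k^{-1}\sum_jZ_j$, where $Z_j$ acts on factor $j$. The operator inside the norm is $Q\tau^{\otimes k}$. By the Cauchy--Schwarz inequality, $\|Q\tau^{\otimes k}\|_1^2\le\tr[Q\tau^{\otimes k}Q^\dagger]$. The cross terms vanish, so this equals
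\begin{equation*}
\frac{\tr[Z\tau Z^\dagger]}k=\frac{\tr[Y\tau^{-1}Y^\dagger]-|\tr Y|^2}{k}\le\frac{\|Y\|_2^2}{k\mu}.\qedhere
\end{equation*}
\end{proof}

\textit{The construction---}
Take $\gamma$ and $\Pi_i$ from Lemma~\ref{lem:dilation}, and regard the labels as elements of $\mathbb Z_N$. Let $\tau_i$ be a free state whose support projector is $\Pi_i$, and put
\begin{equation*}
\Pi=\sum_i\Pi_i,\qquad\tau=\frac1N\sum_i\tau_i,\qquad U=\sum_i\zeta^i\,\Pi_i ,
\end{equation*}
where $\zeta$ is a primitive $N$th root of unity. On the range of $\Pi$, the operator $U$ is unitary and $\tau$ has least eigenvalue $\mu>0$. For $k\ge1$ define
\begin{equation}\label{eq:sum}
\sigma_i^{(k)}=\frac1{N^{k-1}}\sum_{z_1+\dots+z_k=i}\tau_{z_1}\otimes\dots\otimes\tau_{z_k}
=\sum_{q\in\mathbb Z_N}\zeta^{-qi}\,(U^q\tau)^{\otimes k}.
\end{equation}
The second equality follows by expanding $U^q\tau=N^{-1}\sum_z\zeta^{qz}\tau_z$. The first expression shows that the $\sigma_i^{(k)}$ are free and mutually orthogonal.

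For an operator $X$ on one block and $k\ge2$, let $\Gamma(X)$ be obtained from $X\otimes\sigma_0^{(k-1)}$ by moving the first block to a uniformly random position. Then $\Gamma$ is a channel, and $\Lambda(\rho)=\Gamma(\rho\otimes\gamma)$ is a shuffle.

Fix $\rho$, and put $\omega=\rho\otimes\gamma$ and $X=\Pi\omega\Pi$. By \eqref{eq:dilation}, $\tr[(\II-\Pi)\omega]\le\delta$. Applying Cauchy--Schwarz to both terms of $\omega-X=(\II-\Pi)\omega+\Pi\omega(\II-\Pi)$ gives
\begin{equation}\label{eq:gentle}
\|\Lambda(\rho)-\Gamma(X)\|_1\le\|\omega-X\|_1\le2\sqrt\delta .
\end{equation}
By \eqref{eq:sum},
\begin{equation*}
\Gamma(X)=\sum_{q\in\mathbb Z_N}(U^q)^{\otimes k}\;\frac1k\sum_{j=1}^k\tau^{\otimes(j-1)}\otimes U^{-q}X\otimes\tau^{\otimes(k-j)} .
\end{equation*}
Apply Lemma~\ref{lem:split} on the range of $\Pi$ to each $Y=U^{-q}X$, noting that $\|Y\|_2\le1$. It follows that $\Gamma(X)$ is within $N/\sqrt{k\mu}$ in trace norm of
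\begin{equation*}
\sum_q\tr[U^{-q}X]\,(U^q\tau)^{\otimes k}=\sum_i\tr[\Pi_i\omega]\,\sigma_i^{(k)} .
\end{equation*}
Together with \eqref{eq:dilation} and \eqref{eq:gentle}, this yields
\begin{equation*}
\Big\|\Lambda(\rho)-\sum_i\tr[M_i\rho]\,\sigma_i^{(k)}\Big\|_1\le2\sqrt\delta+\delta+\frac N{\sqrt{k\mu}} .
\end{equation*}
The bound does not depend on $\rho$. Choose $\delta$ with $2\sqrt\delta+\delta\le\epsilon/2$, which fixes $\mu$, and then choose $k\ge4N^2/(\mu\epsilon^2)$. This proves Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:transfer}}

\textit{Part (a)---}
Let $\{M_i\}$ be an optimal POVM for $\cS=\{p_i,\rho_i\}$. If $\cS$ is orthogonal, choose it so that $\tr[M_j\rho_i]=\delta_{ij}$. Take $\Lambda$ and $\sigma_j$ from Theorem~\ref{thm:main}, and define $\cS'=\{p_i,\rho_i'\}$ by
\begin{equation*}
\rho_i'=\sum_j\tr[M_j\rho_i]\,\sigma_j .
\end{equation*}
These states are free, and they are orthogonal if $\cS$ is. They are the images of the $\rho_i$ under a channel, so $P_{\All}(\cS')\le P_{\All}(\cS)$. Measuring the supports of the $\sigma_j$ attains equality. For any $\{E_i\}\in\MM$, the POVM $\{\Lambda^\dagger(E_i)\}$ also belongs to $\MM$. Hence \eqref{eq:main} gives
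\begin{equation*}
\sum_ip_i\tr[E_i\rho_i']\le\sum_ip_i\tr[E_i\Lambda(\rho_i)]+\epsilon\le P_{\MM}(\cS)+\epsilon .
\end{equation*}

\textit{Part (b)---}
Apply Theorem~\ref{thm:main} to $\mathcal M$. Let $\{E_i\}\in\MM$ act on the output of $\Lambda$, and put $t=\min_i\tr[E_i\sigma_i]$. Measuring $\sum_i\tr[M_i\rho]\sigma_i$ with $\{E_i\}$ reproduces the distribution $(\tr[M_i\rho])_i$ to within $1-t$ in total variation. Since $\{\Lambda^\dagger(E_i)\}\in\MM$, we get $\kappa(\mathcal M)\le1-t+\epsilon$. The set of $N$-outcome POVMs in $\MM$ on this system is compact and convex, so the minimax theorem gives
\begin{equation*}
\min_p\max_{\{E_i\}\in\MM}\sum_ip_i\tr[E_i\sigma_i]
=\max_{\{E_i\}\in\MM}\min_i\tr[E_i\sigma_i]\le1-\kappa(\mathcal M)+\epsilon .
\end{equation*}
A minimizing prior $p$ defines the required ensemble.

\subsection{Proof of Theorem~\ref{thm:value}}

Write the two infima as $\eta_0$ and $(1+\beta_0)/2$. Applying the lossy or noisy version of a perfectly discriminating measurement shows that $\eta_0\ge\eta(\MM)$ and $\beta_0\ge\beta(\MM)$. In proving each reverse inequality, we may assume that $\eta_0>0$ or $\beta_0>0$, respectively.

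\textit{Efficiency---}
Fix a POVM $\{M_i\}_{i=1}^N$. Let $L=d^l$, and identify $[L]=\{1,\dots,L\}$ with a product of free bases of $\cH^{\otimes l}$. Define an $L$-outcome POVM on the input and a key register by
\begin{equation*}
M'_y=\sum_{x\in[L]^N}\ \sum_{i:\,x_i=y}M_i\otimes\proj x .
\end{equation*}
Theorem~\ref{thm:main} provides a shuffle $\Lambda$ and orthogonal free states $\sigma_1,\dots,\sigma_L$ such that $\Lambda(\rho\otimes\proj x)$ is within $\epsilon$ of $\sum_i\tr[M_i\rho]\sigma_{x_i}$ for all $\rho$ and $x$. By the definition of $\eta_0$, some $\{E_y\}\in\MM$ identifies a uniformly random $\sigma_y$ with probability $p\ge\eta_0$.

Consider the following measurement of $\rho$. Draw $x$ uniformly, append $\ket x$, apply $\Lambda$, and measure $\{E_y\}$. Output the least $i$ with $x_i=y$, and abort if there is none. This measurement belongs to $\MM$.

Suppose that the measured state is $\sigma_{x_i}$ for a fixed $i$. Then $y=x_i$ with probability $p$. The other entries of $x$ are independent of $(x_i,y)$, so the probability that one of them equals $y$ is at most $N/L$. Outside this event, the output is $i$ if $y=x_i$ and an abort otherwise. Thus, for every $\rho$, our measurement is within $\epsilon+N/L$ in total variation of $\{pM_1,\dots,pM_N,(1-p)\II\}$. Aborting additionally with probability $1-\eta_0/p$ replaces $p$ by $\eta_0$. Now let $L\to\infty$ and $\epsilon\to0$. Since $\MM$ is closed on the fixed input system, \eqref{eq:lossy} holds with $\eta=\eta_0$. Hence $\eta(\MM)\ge\eta_0$.

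\textit{Visibility---}
Fix a Hermitian $T$ with $\|T\|\le1$. Let $Z=\proj{e_1}-\proj{e_2}$, where $e_1,e_2$ belong to a free basis. Apply Theorem~\ref{thm:main} to $\{(\II\pm T\otimes Z)/2\}$, obtaining $\Lambda$ and $\sigma_\pm$. By the definition of $\beta_0$, some $\{E_+,E_-\}\in\MM$ satisfies
\begin{equation*}
c:=\tfrac12\tr[(E_+-E_-)(\sigma_+-\sigma_-)]\ge\beta_0 .
\end{equation*}
Append $e_1$ or $e_2$ to $\rho$ with equal probability, apply $\Lambda$, measure $\{E_\pm\}$, and reverse the sign of the outcome if $e_2$ was used. This measurement belongs to $\MM$. Its mean outcome is
\begin{equation*}
\tfrac12\tr\big[(E_+-E_-)\big(\Lambda(\rho\otimes\proj{e_1})-\Lambda(\rho\otimes\proj{e_2})\big)\big],
\end{equation*}
which is within $\epsilon$ of $c\tr[T\rho]$ by \eqref{eq:main}. Replace the outcome by a fair coin with probability $1-\beta_0/c$, and let $\epsilon\to0$. Closedness gives $\{(\II\pm\beta_0T)/2\}\in\MM$. Hence $\beta(\MM)\ge\beta_0$.

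\subsection{Proof of Corollary~\ref{cor:max}}

If $\eta(\MM)>0$, then \eqref{eq:lossy} makes every positive operator a multiple of an effect of $\MM$. The hypothesis of (a) therefore forces $\eta(\MM)=0$.

Under the hypothesis of (b), every binary measurement in $\MM$ on $\cH^{\otimes n}$ satisfies
\begin{equation*}
\big|\tr[(E_+-E_-)X^{\otimes n}]\big|\le\tr[(E_++E_-)X^{\otimes n}]=1 .
\end{equation*}
Taking $T=\operatorname{sgn}(X^{\otimes n})$ in the definition of the visibility gives $\beta(\MM)\|X\|_1^n\le1$ for all $n$. Since $\|X\|_1>1$, we have $\beta(\MM)=0$. Both statements now follow from Theorem~\ref{thm:value}.

\subsection{Proof of Theorem~\ref{thm:sharp}}

Theorem~\ref{thm:main} is the implication (i)$\Rightarrow$(ii), and the proof of Theorem~\ref{thm:transfer}(b) gives (ii)$\Rightarrow$(iii). Suppose that (i) fails. In each case we exhibit an admissible family that omits some POVM but perfectly distinguishes every orthogonal free ensemble.

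\textit{Assumption 2 fails---}
All free states are then real in some product basis. Let $\MM$ consist of the POVMs that are real in this basis. Fixing an input to a real state preserves reality, so $\MM$ is admissible. It omits the non-real POVMs, and the support projectors of free states are real.

\textit{Assumption 1 fails and $\cF$ is generated by its bases---}
Some non-scalar operator is diagonal in every free basis. One of its spectral projectors $P\ne0,\II$ then commutes with all of $\cF$. Put $U=2P-\II$, and let $\MM$ consist of the POVMs on $\cH^{\otimes n}$ whose effects commute with $U^{\otimes n}$. Fixing an input to a state that commutes with $U$ preserves this property, so $\MM$ is admissible. It omits some POVMs because $U$ is not scalar. Free states commute with $U^{\otimes n}$, and so do their support projectors.

\textit{Assumption 1 fails and $d=2$---}
Two distinct qubit bases would satisfy Assumption~1, so there is at most one free basis up to order and phases. Let $\{e_1,e_2\}$ be that basis, or an arbitrary basis if there is none. The POVMs that are diagonal in the associated product basis form an admissible family, which omits all other POVMs. Two elements of $\cF$ can be orthogonal only if they are the projectors onto $e_1$ and $e_2$. If two free states are orthogonal, every product term of one is orthogonal to every product term of the other. Any two such terms therefore carry opposite basis states at some position. Consequently the two states give disjoint sets of outcomes when measured in the product basis.

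\subsection{Proof of Corollary~\ref{cor:memory}}

By Theorem~\ref{thm:value}, there is an orthogonal free ensemble whose value $P=P_{\MM}(\cS)$ satisfies $P^r\le1/(4d^q)$. Fix a strategy, and first run it with the $qn$ copies in the maximally mixed state, which is free. As in Ref.~\cite{APS}, the memory then remains free conditionally on all earlier labels and outcomes, so each guess is correct with conditional probability at most $P$. The guesses in any fixed set of $\lceil rn\rceil$ rounds are thus all correct with probability at most $P^{rn}$. There are at most $2^n$ such sets.

Every state of the $qn$ copies is bounded above by $d^{qn}$ times the maximally mixed state, and the probability of an event is a positive linear functional of the initial state. For an arbitrary initial state, the probability of at least $rn$ correct guesses is therefore at most $d^{qn}2^nP^{rn}\le2^{-n}$.

\end{document}
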